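# BORDA'S RULE IS THE MOST CONDORCET EFFICIENT RULE THAT DOES NOT COUNT ALL PAIRS

Claude

*Autonomous unpublished manuscript*

We consider how often a voting rule can elect the Condorcet winner in a large random electorate when only a few running totals of the ballots are kept. With $m$ candidates, the $\binom m2$ pairwise margins always identify this winner when there is one. We show that, under impartial culture, no rule computed from fewer than $\binom m2$ integer totals, treating the candidates symmetrically, does better in the limit than Borda's rule. The same holds for every rule, linear or not, computed from the numbers of times each candidate is ranked in each position. In both classes Borda's rule is asymptotically the only optimal rule. For totals kept candidate by candidate, the result extends to committees, to complete rankings and to other neutral cultures. The best attainable efficiency is then a strictly increasing function of a single correlation coefficient. The proofs represent the conditional probability of a majority relation as the density of a sum of truncated normal variables.

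## 1. Introduction

**1.1. Condorcet efficiency.** Suppose that $n$ voters rank $m\ge3$ candidates. A *Condorcet winner* is a candidate who beats every other candidate in a pairwise majority vote. The *Condorcet efficiency* of a rule is the probability that it elects this candidate, given that one exists. The usual reference model is *impartial culture*, in which the rankings are independent and uniformly distributed. See Gehrlein and Lepelley (2011) for an account of the subject.

A *scoring rule* awards $w_r$ points for position $r$, where $w_1\ge\dots\ge w_m$ and $w_1>w_m$. Borda's rule has equally spaced weights. Gehrlein and Fishburn (1978) showed that, for $m=3$ and $n\to\infty$, it is the most efficient scoring rule. See Gehrlein (1981) for work on more candidates, and Gehrlein (1985) for committees. Gehrlein, Gopinath, Lagarias and Fishburn (1982) proved, for all $m$, that Borda's rule is optimal for a different criterion, the stability of the winner when a candidate withdraws.

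The closest earlier work is Van Newenhizen (1992). That paper asserts that Borda's rule is the best scoring rule for winners and for rankings, for every $m$, under uniform and "uniform-like" distributions on profiles. For the uniform distribution the assertion is contradicted by Cervone, Gehrlein and Zwicker (2005). Its analogue for impartial culture is a special case of Corollary 3.2 below. We prove that case independently, but claim no priority for it.

These optimality results compare one scoring rule with another. They leave open the following question: *can any rule that avoids a full pairwise count be more Condorcet efficient than Borda's?* We answer it for every $m$. To our knowledge the following are new: the optimality over nonlinear rules, the sharp threshold $\binom m2$, and the results for general committees and cultures. All our results are limits as $n\to\infty$ with $m$ fixed.

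**1.2. Tallies.** A *tally* is a fixed list of integer-valued functions of the ballot, each summed over the voters. It is what a polling station reports; compare Chevaleyre, Lang, Maudet and Ravilly-Abadie (2009). A *rule* is any function of the tally, possibly randomized and possibly depending on $n$. Integer values are required because a single total of rationally independent numbers would encode the whole profile. Two examples follow.

*1.2.1. Positional counts.* Record, for each $i$ and $r$, how many voters put candidate $i$ in position $r$. Every scoring rule, with arbitrary real weights, is a function of this tally. So are nonlinear rules such as Bucklin's rule and rules based on median ranks.

*1.2.2. Approval ballots.* Each voter approves a set of candidates at the top of his or her ranking. Record how often each set occurs. Every anonymous method of counting approval ballots is a function of this tally.

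**1.3. Outline of the paper.** Section 2 gives two representations, one for the limiting majority margins and one for their conditional distribution given the Borda scores. Section 3 identifies the optimal rule for a given tally and works out examples. Section 4 contains the threshold $\binom m2$. The proofs are collected in the Appendix.

## 2. Representations of the majority margins

**2.1. Preliminaries.** The voters have independent types $T_1,\dots,T_n$, distributed as a random element $T$ of a finite set. Permutations of the candidates act on this set. We assume that the culture is *neutral*, meaning that the law of $T$ is invariant.

A random vector $(u_i)$ is *equivariant* if $u_{g(i)}(gT)=u_i(T)$ for every permutation $g$, and similarly for arrays. Preferences are given by an equivariant antisymmetric array $s_{ij}(T)\in\{-1,0,1\}$, with $s_{ij}=1$ when $i$ is preferred to $j$. The majority margins are $M^{(n)}_{ij}=\sum_v s_{ij}(T_v)$.

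Fix positive block sizes $k_1,\dots,k_L$ with sum $m$, where $L\ge2$. An *outcome* is an ordered partition $\pi=(P_1,\dots,P_L)$ of the candidates with these block sizes. Define
$$E_\pi=\{M:\ M_{ij}>0\text{ whenever $i$ lies in an earlier block than $j$}\}.$$
The sizes $(1,m-1)$ give the Condorcet winner, $(k,m-k)$ a Condorcet committee, and $(1,\dots,1)$ a transitive majority ranking.

A rule $\delta$ has success probability
$$\sigma_n(\delta)=P(M^{(n)}\in E_\delta).$$
Its efficiency is $\sigma_n(\delta)$ divided by $P(M^{(n)}\in\bigcup_\pi E_\pi)$. The divisor does not involve $\delta$ and has a positive limit, so it is enough to study $\sigma_n$.

For $y\in\mathbf R^m$, write $(\nabla y)_{ij}=y_i-y_j$. Let $\pi(y)$ be the outcome obtained by sorting the coordinates of $y$ in decreasing order, with ties broken arbitrarily.

**2.2. Orthogonal representation.** Put
$$b_i=\frac1m\sum_j s_{ij},\qquad c=s-\nabla b. \tag{1}$$
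Then $\sum_i b_i=0$ and $c$ has zero row sums. Borda's rule sorts the totals $B^{(n)}=\sum_v b(T_v)$. The splitting (1) into a score part and a cyclic part is well known; see Zwicker (1991) and, for its group-theoretic meaning, Daugherty, Eustis, Minton and Orrison (2009).

Let $\Xi$ be an antisymmetric array with independent $N(0,1)$ entries above the diagonal, and let $C^\circ$ be its cyclic part in the sense of (1). The covariance matrix of $C^\circ$ has rank $\binom{m-1}2$.

**Lemma 2.1.** *Let $u$ be an equivariant vector, and let $z$ be an equivariant antisymmetric array with zero row sums.*

(i) *If $\sum_i u_i=0$, then $\operatorname{Cov}(u_i,u_j)=a^2(\delta_{ij}-1/m)$ for some $a\ge0$.*

(ii) *The array $z$ has the same covariance as $tC^\circ$ for some $t\ge0$.*

(iii) *Every entry of $z$ is uncorrelated with every entry of $u$.*

Let $\beta$ and $\tau$ be the constants $a$ and $t$ belonging to $b$ and $c$. We assume that both are positive, and write $C=\tau C^\circ$. Under impartial culture, $\beta^2=(m+1)/(3m)$ and $\tau^2=1/3$.

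Consider a tally $X^{(n)}=\sum_v x(T_v)$, where $x$ takes values in $\mathbf Z^d$. Let $\mathcal X$ be the linear span of the centred coordinates of $x$. The *dimension* of the tally is $\dim\mathcal X$, which is at most $d$. The tally is *neutral* if $\mathcal X$ is invariant under permutations of the candidates.

For a neutral tally, let $y_i$ and $\hat c_{ij}$ be the least squares projections of $b_i$ and $c_{ij}$ on $\mathcal X$. Both are equivariant. Define $\rho\in[0,1]$ by
$$\operatorname{Var}y_i=\rho^2\operatorname{Var}b_i. \tag{2}$$
The totals $Y^{(n)}=\sum_v y(T_v)$ can be computed from the tally. We call the tally *acyclic* if $\hat c=0$.

**Theorem 2.2** (Structure of neutral tallies).

(i) *A tally made up of any number of equivariant vectors is neutral and acyclic.*

(ii) *A neutral tally of dimension less than $\binom{m-1}2$ is acyclic.*

(iii) *A neutral tally of dimension less than $\binom m2$ is acyclic or has $\rho=0$.*

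Part (i) covers all tallies kept candidate by candidate, including that of Section 1.2.1.

**2.3. Truncation representation.** For $b\in\mathbf R^m$ with zero sum, define
$$L_\pi(b)=P(\nabla b+C\in E_\pi).$$
This is the limiting probability of $E_\pi$ given the Borda scores. Suppose that $i$ lies in the block of $\pi$ immediately before the block containing $j$. Let $\pi'$ be the outcome obtained by interchanging $i$ and $j$.

**Theorem 2.3** (Interchange inequality). *If $b_i>b_j$, then $L_\pi(b)\ge L_{\pi'}(b)$. The inequality is strict when $L_\pi(b)>0$.*

**Remark 2.1.** Raising the score of $i$ can destroy the event $E_\pi$, because $i$ must still lose to the candidates in earlier blocks. The theorem is therefore not a consequence of monotonicity in $b$.

The proof uses a formula for independent variables $V_l$ with sum $V$:
$$P(V_l\in I_l\text{ for all }l\mid V=t)=f(t)/f_V(t). \tag{3}$$
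Here $f_V$ is the density of $V$, and $f$ is the convolution of the densities of the $V_l$, each truncated to $I_l$ and not renormalized. This application of Bayes' theorem appears, for example, in Butler and Sutton (1998) and in Butler and Wood [(2004), equation (1)].

## 3. Optimal rules

**3.1. The efficiency function.** Let $Z$ and $Z'$ be standard normal vectors in $\mathbf R^m$, with $Z$, $Z'$ and $C$ independent. For $0\le\rho\le1$, define
$$\Psi(\rho)=P\Big\{\beta\nabla\big(\rho Z+\sqrt{1-\rho^2}\,Z'\big)+C\in E_{\pi(Z)}\Big\}. \tag{4}$$
This function depends on the culture and on the block sizes, but not on the tally.

**Theorem 3.1.** *For any neutral culture and any block sizes, the following hold.*

(i) *The function $\Psi$ is strictly increasing on $[0,1]$.*

(ii) *Let $u$ be a real equivariant vector with zero sum, and suppose that $u_i$ has correlation $\rho_u>0$ with $b_i$. Sorting the totals $\sum_v u(T_v)$ gives a success probability that tends to $\Psi(\rho_u)$. In particular, the limit for Borda's rule is $\Psi(1)$.*

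(iii) *For a neutral acyclic tally with coefficient $\rho$,*
$$\lim_{n\to\infty}\ \sup_\delta\sigma_n(\delta)=\Psi(\rho),$$
*where the supremum is over all rules based on the tally.*

(iv) *In part* (iii), *suppose that $\rho>0$. Then $\sigma_n(\delta_n)\to\Psi(\rho)$ if and only if $P\{\delta_n\ne\pi(Y^{(n)})\}\to0$.*

**3.2. Positional rules.** Under impartial culture the positional counts determine the Borda scores, so they have $\rho=1$. Let $\rho(w)$ be the correlation between $w_r$ and $-r$ when $r$ is uniform on $\{1,\dots,m\}$. It is positive for every scoring rule, and equals one only for equally spaced weights.

**Corollary 3.2.** *Assume impartial culture, with any $m\ge3$ and any block sizes.*

(i) *Borda's rule has the largest limiting efficiency among all rules based on the positional counts. Any rule with the same limit agrees with it with probability tending to one.*

(ii) *The limiting efficiency of a scoring rule is a strictly increasing function of $\rho(w)$.*

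(iii) *Normalize weight vectors to have zero sum and unit length. If $w^{(n)}$ is within $o(1)$ of the best efficiency attainable by a scoring rule with $n$ voters, then $w^{(n)}$ converges to the Borda weights.*

**3.3. Examples.** In each example the rankings are independent and uniform. If $r_i$ is the position of $i$, then $b_i=(m+1-2r_i)/m$ and $\operatorname{Var}b_i=(m^2-1)/(3m^2)$.

1. *Voting for $k$ candidates.* Here
$$\rho^2=\frac{3k(m-k)}{m^2-1}.$$
The best choices are $k=\lfloor m/2\rfloor$ and $k=\lceil m/2\rceil$, and the limiting efficiency falls strictly as $k$ moves away from them. The worst are $k=1$ and $k=m-1$.

2. *Counts of the first $k$ positions only.* Take $y_i=E\{b_i\mid\min(r_i,k+1)\}$. The residual $b-y$ has zero sum, and $b_i-y_i$ is uncorrelated with the counts for $i$. By symmetry it is uncorrelated with all the counts, so $y$ is the required projection. The optimal rule is thus Borda's rule with the unused points divided equally among the unranked candidates, and
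$$1-\rho^2=\frac{(m-k)^3-(m-k)}{m^3-m}.$$

3. *Approval ballots.* Suppose that a voter approves the top $K$ candidates, where $K\in\{1,\dots,m-1\}$ is random and independent of the ranking. Let $a_i$ indicate approval of $i$. Given the approved set, $s_{ij}$ has mean $a_i-a_j$. Hence the tally of Section 1.2.2 is acyclic, with
$$y_i=a_i-K/m,\qquad \rho^2=\frac{3E\{K(m-K)\}}{m^2-1}.$$
Ordinary approval voting is therefore asymptotically optimal among all methods of counting these ballots. Nothing is gained by weighting ballots according to their length, or by recording which candidates are approved together.

## 4. The number of totals needed to improve on Borda's rule

We now assume impartial culture and take block sizes $(1,m-1)$, so that a single winner is to be elected.

**Remark 4.1.** The pairwise margins form a neutral tally of dimension $\binom m2$, and they permit efficiency one. The limiting efficiency of Borda's rule is less than one. Indeed, a candidate who narrowly beats all others need not have the highest Borda score, and such margins form a nonempty open set. The threshold in the next theorem is therefore sharp for every $m$.

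**Theorem 4.1.** *Consider any neutral tally of dimension less than $\binom m2$. Then*
$$\limsup_{n\to\infty}\ \sup_\delta\sigma_n(\delta)\le\Psi(1),$$
*where $\Psi(1)$ is the limiting success probability of Borda's rule. If $\sigma_n(\delta_n)\to\Psi(1)$, then $\delta_n$ elects the Borda winner with probability tending to one.*

**Remark 4.2.** For general block sizes and cultures, Theorems 2.2(ii) and 3.1 give the same conclusion for neutral tallies of dimension less than $\binom{m-1}2$. We do not claim the larger threshold in that generality.

## APPENDIX

**Proof of Lemma 2.1.** In (i), the variances are all equal and so are the covariances. The zero sum fixes their ratio.

For (ii), interchanging $i$ and $j$ changes the sign of $z_{ij}$. It leaves $z_{kl}$ unchanged when the two pairs are disjoint. So $z_{ij}$ has mean zero and is uncorrelated with such $z_{kl}$. All off-diagonal entries have a common variance $v$. The zero row sums then give $\operatorname{Cov}(z_{ij},z_{il})=-v/(m-2)$ for distinct $i,j,l$. Thus $v$ determines the whole covariance, and the same argument applies to $C^\circ$.

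For (iii), the same interchange gives $\operatorname{Cov}(z_{ij},u_l)=0$ when $l\notin\{i,j\}$. Next, $\operatorname{Cov}(z_{ij},u_i)$ is the same for all $j\ne i$, and these covariances sum to zero. Hence they vanish. The case $l=j$ follows by antisymmetry. □

**Proof of Theorem 2.2.** Part (i) follows from Lemma 2.1(iii).

Permutations act as isometries on functions of $T$. They therefore commute with projection on the invariant space $\mathcal X$, so Lemma 2.1 applies to $y$ and $\hat c$.

If $\hat c\ne0$, its entries span a subspace of $\mathcal X$ of dimension $\binom{m-1}2$. This proves (ii). If also $y\ne0$, the entries of $y$ span an orthogonal subspace of $\mathcal X$ of dimension $m-1$. The two dimensions add up to $\binom m2$, which proves (iii). □

**Proof of Theorem 2.3.** The two parts of $\tau\Xi$ in (1) are orthogonal projections, and hence independent. Thus $M=\nabla b+C$ has the conditional law of $\tau\Xi$ given that its row sums equal $mb$. For $l\notin\{i,j\}$, put
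$$A=2M_{ij},\qquad S_l=M_{il}+M_{jl},\qquad D_l=M_{il}-M_{jl}.$$
Let $Q$ consist of the $S_l$ and the entries of $M$ involving neither $i$ nor $j$.

Before conditioning, all these coordinates are independent centred normal variables. The row sums of the other candidates, and the sum of rows $i$ and $j$, are functions of $Q$. The one remaining condition is
$$A+\sum_l D_l=t,\qquad t=m(b_i-b_j)>0. \tag{5}$$
Given $Q$, therefore, $(A,D)$ consists of independent centred normal variables conditioned on (5).

Suppose that $i\in P_r$ and $j\in P_{r+1}$. The requirements of $E_\pi$ that involve neither $i$ nor $j$ depend only on $Q$, and they are shared by $E_{\pi'}$. The other requirements are $A>0$ and $D_l\in I_l$, where
$$I_l=\begin{cases}\{|D|<-S_l\},& l\text{ in a block before }P_r,\\ \{D>S_l\},& l\in P_r,\\ \{D>-S_l\},& l\in P_{r+1},\\ \{|D|<S_l\},& l\text{ in a block after }P_{r+1}.\end{cases}$$
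Those of $E_{\pi'}$ are obtained on replacing $(A,D)$ by $(-A,-D)$.

Fix $Q$ such that the shared requirements hold and no $I_l$ is empty; otherwise both conditional probabilities are zero. By (3), the conditional probabilities of $E_\pi$ and $E_{\pi'}$ are $f(t)/f_0(t)$ and $f(-t)/f_0(t)$. Here $f_0$ is a centred normal density and
$$f(t)=\int_0^\infty\phi_A(u)\,k(t-u)\,du, \tag{6}$$
where $\phi_A$ is the density of $A$, and $k$ is the convolution of the densities of the $D_l$ truncated to the $I_l$.

Let $g$ be the same convolution with only the symmetric truncations imposed. It is even and log-concave, so it is nonincreasing in $|u|$. On the interval where $g>0$, write $k=g\psi$. Then $\psi(u)$ is the probability of the half-line restrictions, given $\sum_l D_l=u$ and the symmetric restrictions.

We now use the following theorem of Efron (1965): for independent variables with log-concave densities, the conditional expectation of a coordinatewise nondecreasing function, given their sum, is nondecreasing in the sum. It shows that $\psi$ is nondecreasing. For $u>0$ we have $|t-u|<t+u$ and $t-u>-t-u$. Consequently,
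$$k(t-u)\ge k(-t-u). \tag{7}$$
By (6), $f(t)\ge f(-t)$.

If equality holds, then (7) is an equality for almost every $u>0$. This means that $k(v)=k(v-2t)$ for almost every $v<t$. Since $k$ is integrable, it vanishes almost everywhere on $(-\infty,t)$, and so $f(t)=0$. Thus the inequality is strict whenever $f(t)>0$. Taking expectations over $Q$ completes the proof. □

Two further lemmas are needed. Let $R$ be independent of $C$ and centred normal, with covariance $\beta^2(1-\rho^2)(\delta_{ij}-1/m)$. Define
$$h_\pi(y)=E\,L_\pi(y+R).$$

**Lemma A.1.** *If $y$ has zero sum and distinct coordinates, then $\pi(y)$ is the unique maximizer of $h_\pi(y)$.*

*Proof.* If $b$ has distinct coordinates, then $L_{\pi(b)}(b)>0$, because $C$ lies near zero with positive probability.

We first show that the interchange inequality holds for $h$. For $\rho=1$ this is Theorem 2.3. For $\rho<1$ we use the standard argument for functions decreasing in transposition [Hollander, Proschan and Sethuraman (1977)]. Let $\kappa$ be the density of $R$ on the hyperplane of vectors with zero sum, and let $b'$ denote $b$ with coordinates $i$ and $j$ interchanged. Since $L_\pi(b')=L_{\pi'}(b)$,
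$$h_\pi(y)-h_{\pi'}(y)=\int_{b_i>b_j}\{L_\pi(b)-L_{\pi'}(b)\}\{\kappa(b-y)-\kappa(b'-y)\}\,db.$$
If $y_i>y_j$, the second factor is positive, because
$$|b'-y|^2-|b-y|^2=2(b_i-b_j)(y_i-y_j).$$
The first factor is nonnegative, and it is positive for almost every $b$ with $\pi(b)=\pi$. Hence $h_\pi(y)>h_{\pi'}(y)$.

Now, any outcome other than $\pi(y)$ has two candidates in adjacent blocks whose $y$-values are in the wrong order. Interchanging them does not decrease $h$, and it strictly decreases $\sum_r r\sum_{l\in P_r}y_l$. Repeating this step leads to $\pi(y)$. The last step strictly increases $h$, since $h_{\pi(y)}(y)>0$. □

Let $(X,M)$ be the normal limit in distribution of $n^{-1/2}(X^{(n)}-EX^{(n)},M^{(n)})$. Weak convergence alone does not control rules that use fine arithmetic features of the tally. The next lemma does.

**Lemma A.2.** *For any tally and any rules $\delta_n$, there are randomized functions $\tilde\delta_n$ such that*
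$$\sigma_n(\delta_n)=P(M\in E_{\tilde\delta_n(X)})+o(1).$$

*Proof.* Let $\xi=(x,s)(T)$, and let $\Lambda$ be the lattice generated by the differences of the possible values of $\xi$. Let $p$ be the projection onto the $x$-coordinates. The group $p(\Lambda)$ is free. Hence $\Lambda$ has a basis in which some vectors are mapped by $p$ to a basis of $p(\Lambda)$ and the rest are mapped to zero.

Let $U$ be uniform on the half-open parallelepiped spanned by this basis, independently of the voters, and put
$$(\tilde X_n,\tilde M_n)=n^{-1/2}\{(X^{(n)},M^{(n)})+U-nE\xi\}.$$
Note that $Es=0$ by neutrality.

The lattice local limit theorem [Bhattacharya and Rao (1976), Section 22] applies to sums of independent, identically distributed lattice vectors with finite variance. On the lattice generated by their differences, it states that the suitably normalized point probabilities converge uniformly to the normal density. So the density of $(\tilde X_n,\tilde M_n)$ on the span of $\Lambda$ converges pointwise. By Scheffé's lemma, $(\tilde X_n,\tilde M_n)\to(X,M)$ in total variation.

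The vector $p(U)$ lies in a half-open fundamental cell of $p(\Lambda)$. Therefore $X^{(n)}$ can be recovered from $\tilde X_n$, and we may write $\delta_n=\tilde\delta_n(\tilde X_n)$.

Finally, $\tilde M_n-n^{-1/2}M^{(n)}=O(n^{-1/2})$, and each off-diagonal entry of $M$ has a density. So $\tilde M_n$ and $M^{(n)}$ have the same signs with probability tending to one. The result follows from convergence in total variation. □

**Proof of Theorem 3.1.** Put $Y=\beta\rho(Z-\bar Z\mathbf 1)$. For $\rho>0$, conditioning on $Z$ in (4) and using Lemma A.1 gives
$$\Psi(\rho)=E\,h_{\pi(Y)}(Y)=E\max_\pi h_\pi(Y). \tag{8}$$
For $\rho=0$ all the $h_\pi(0)$ are equal, so $\Psi(0)=\max_\pi h_\pi(0)$ as well.

(i) Let $0\le\rho_1<\rho\le1$ and $\theta=\rho_1/\rho$. Put $Z_1=\theta Z+\sqrt{1-\theta^2}\,Z''$, where $Z''$ is a further independent standard normal vector. Corresponding coordinates of $Z_1$ and $\rho Z+\sqrt{1-\rho^2}\,Z'$ have correlation $\rho_1$. It follows that
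$$\Psi(\rho_1)=E\,h_{\pi(Z_1)}(Y).$$
Since $\pi(Z_1)\ne\pi(Z)$ with positive probability, Lemma A.1 and (8) give $\Psi(\rho_1)<\Psi(\rho)$.

(ii) By symmetry and the zero sums, $\operatorname{Cov}(u_i,b_j)$ is a multiple of $\delta_{ij}-1/m$. By Lemma 2.1, $c$ is uncorrelated with both $u$ and $b$. The central limit theorem therefore gives the model in (4) with $\rho=\rho_u$. Ties in the scores and zero margins have probability zero in this limit.

(iii) The tally is acyclic, and $b-y$ is orthogonal to $\mathcal X$. Hence the normal limit can be written as
$$M=\nabla(Y+R)+C,$$
where $Y$ is a linear function of $X$, and $X$, $R$ and $C$ are independent. The laws of $Y$ and $R$ are those specified above, by (2) and Lemma 2.1. Thus $P(M\in E_\pi\mid X)=h_\pi(Y)$, and Lemma A.2 gives
$$\sigma_n(\delta_n)=E\,h_{\tilde\delta_n(X)}(Y)+o(1)\le\Psi(\rho)+o(1). \tag{9}$$
For $\rho>0$, part (ii) with $u=y$ shows that the bound is attained. For $\rho=0$, every rule attains it.

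(iv) Sufficiency follows from (ii). For necessity, let $\Delta(Y)$ be the gap between the largest and second largest values of $h_\pi(Y)$. By Lemma A.1, $\Delta(Y)>0$ almost surely. If $\sigma_n(\delta_n)\to\Psi(\rho)$, then (8) and (9) give
$$E\big[\Delta(Y)\,I\{\tilde\delta_n(X)\ne\pi(Y)\}\big]\to0.$$
Hence $P\{\tilde\delta_n(X)\ne\pi(Y)\}\to0$. By convergence in total variation, we may replace $X$ by $\tilde X_n$, and $Y$ by the same linear function of $\tilde X_n$. The latter differs from $n^{-1/2}Y^{(n)}$ by $O(n^{-1/2})$. The two vectors therefore have the same ordering with probability tending to one. □

**Proof of Corollary 3.2.** Parts (i) and (ii) follow from Theorems 2.2(i) and 3.1.

For (iii), the normalized weight vectors form a compact set. Suppose that $w^{(n)}\to w$ along a subsequence. The central limit theorem for the positional counts and margins shows that the success probabilities converge to $\Psi(\rho(w))$ along that subsequence. Near-optimality forces this limit to be at least $\Psi(1)$. Hence $\rho(w)=1$, and $w$ is the Borda vector. □

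**Proof of Theorem 4.1.** If the tally is acyclic, both assertions follow from Theorem 3.1. Note here that $\rho=1$ implies $y=b$.

Otherwise $\rho=0$, by Theorem 2.2(iii). It is enough to show that the limiting success probability is then at most $1/m$, whereas $\Psi(1)\ge2/(m+1)>1/m$.

*Upper bound when $\rho=0$.* Write the normal limit as $M=\nabla B+C$. The vector $B$ is uncorrelated with $X$ and with $C$, so it is independent of $(X,C)$. Given $(X,C)$, candidate $i$ is the Condorcet winner with probability $q((C_{ij})_{j\ne i})$, where
$$q(z)=P(B_i-B_j+z_j>0\text{ for all }j\ne i).$$

Marginals of log-concave functions are log-concave [Prékopa (1973)], so $q$ is log-concave. It is also symmetric in its arguments. Averaging the arguments therefore cannot decrease it. Since $\sum_j C_{ij}=0$, the conditional probability is at most $q(0)=1/m$. This holds for every $i$, and Lemma A.2 gives $\limsup_n\sigma_n(\delta_n)\le1/m$.

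*Lower bound for $\Psi(1)$.* Under impartial culture the $s_{ij}$ have unit variance, $\operatorname{Cov}(s_{ij},s_{il})=1/3$ for distinct $i,j,l$, and disjoint pairs are uncorrelated. We may therefore take
$$\sqrt3\,M_{ij}=G_i-G_j+\Xi_{ij},$$
where $G$ is a standard normal vector independent of $\Xi$.

The cyclic part of $M$ is independent of $(G,B)$. By Lemma A.1, electing the candidate with the largest $G_i$ succeeds no more often than electing the candidate with the largest $B_i$. Conditioning on that largest value of $G$ gives
$$\Psi(1)\ge m\int_{-\infty}^{\infty}\phi(t)F(t)^{m-1}\,dt,\qquad F(t)=P\{N+\max(N',0)<t\}, \tag{10}$$
where $N$ and $N'$ are independent standard normal variables, with density $\phi$ and distribution function $\Phi$.

Put $v=1-\Phi(t/\sqrt2)$ and $u=1-\Phi(t)$. The variables $N_\pm=(N\pm N')/\sqrt2$ are independent and standard normal. Splitting according to the sign of $N'$ gives
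$$1-F(t)=P(N_+>N_-,\ N_+>t/\sqrt2)+\tfrac12u=v-\tfrac12v^2+\tfrac12u.$$
If both $N_+$ and $N_-$ exceed $t/\sqrt2$, then $N>t$. Hence $v\le\sqrt u$. Since $z-z^2/2$ is increasing on $[0,1]$, it follows that $1-F(t)\le\sqrt u$. Substituting in (10), we obtain
$$\Psi(1)\ge m\int_0^1(1-\sqrt u)^{m-1}\,du=\frac2{m+1}.\qquad\square$$
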